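# Failure of existence over a predicate without the maximal number of models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Usvyatsov conjectured that a countable theory without the Gaifman property has $2^\lambda$ models over a common $P$-part, for every large regular $\lambda$ and in every cardinality $\mu\ge\lambda$. We show, relative to a proper class of weakly compact cardinals, that this cannot be proved in ZFC, even under their standing hypothesis that $P$ is very stably embedded. The counterexample is $\aleph_0$-categorical and NIP, and it fails the Gaifman property in ZFC. Under GCH it has as many models as conjectured, so this instance of the conjecture is independent.

## Annotated Content

**§0 Introduction**

[We state the problem and the results, and discuss earlier work.]

**§1 Fillings which cannot be coherent**

[We prove the combinatorial claim used in §3 and §4.]

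**§2 The theory**

[We define $T$, check the hypotheses on $P$, and describe the models over a given $P$-part by cocycles.]

**§3 Non-existence in $\aleph_2$**

[Some model of $T^P$ is not a $P$-part.]

**§4 Non-structure**

[If the nodes of ${}^{<\lambda}2$ are coded in the $P$-part, its branches give pairwise non-isomorphic models.]

**§5 Few models**

[After Cohen forcing below a weakly compact $\lambda$, no $P$-part of cardinality $\lambda$ carries $2^\lambda$ models.]

## §0 Introduction

Let $T$ be a countable complete first order theory in a relational vocabulary with a unary predicate $P$. For $M\models T$ let $P^M$ be the substructure defined by $P$, and let $T^P$ be its theory. A *lift* of $N\models T^P$ is a model $M\models T$ with $P^M=N$. Let $I_T(N)$ be the number of lifts of $N$ up to isomorphism over $N$. We say that $T$ has the *Gaifman property* if every model of $T^P$ has a lift.

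Following [ShUs], $P$ is *very stably embedded* if it is stably embedded and every $\emptyset$-definable relation on $P$ is definable in $T^P$. Our subject is the Generalized Gaifman Conjecture [ShUs, Conjecture 1.1], under the standing Hypothesis 2.1 of that paper.

**Problem 0.1.** Suppose that $P$ is very stably embedded and $T$ fails the Gaifman property. Is it true that for every large enough regular $\lambda$ and every $\mu\ge\lambda$, there are $2^\lambda$ models of $T$ of cardinality $\mu$ with a common $P$-part, pairwise non-isomorphic over it?

The hypothesis on $P$ matters. Zhang [Zh] refuted the statement without it. His models have a single element outside $P$, and this element defines a subset of $P$ which is not $\emptyset$-definable in $T^P$. After Morleyization his theories have the Gaifman property, so they leave 0.1 unanswered.

We prove:

**Theorem 0.2.** There is a countable complete theory $T$ with quantifier elimination such that:

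- (a) $T$ is $\aleph_0$-categorical and NIP, $P$ is very stably embedded, and $|M|=|P^M|$ for every $M\models T$;
- (b) some model of $T^P$ of cardinality $\aleph_2$ has no lift;
- (c) if $\lambda$ is regular uncountable and $\mu\ge 2^{<\lambda}$, then $I_T(N)\ge 2^\lambda$ for some $N\models T^P$ of cardinality $\mu$.

**Theorem 0.3.** Assume GCH and that there is a proper class of weakly compact cardinals. Then in some cofinality preserving class forcing extension, the theory $T$ of 0.2 satisfies
$$\max\{I_T(N):N\models T^P,\ |N|=\lambda\}=2^{<\lambda}<2^\lambda$$
for a proper class of regular cardinals $\lambda$.

**Conclusion 0.4.** If ZFC is consistent with a proper class of weakly compact cardinals, then consistently the answer to 0.1 is no. For the theory of 0.2 the answer is yes under GCH, and so it is independent of ZFC.

Some comments on the scope of these results:

- ($\alpha$) [ShUs] splits the conjecture in two. It proves that $n$-stability over $P$ for all $n$ implies the Gaifman property, and leaves open that instability implies non-structure. By 0.3 the second half, with the conjectured number of models, is not provable in ZFC.
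- ($\beta$) We do not decide whether a positive answer for all theories at once is consistent, or whether large cardinals are needed. The version with $\mu\ge 2^{<\lambda}$ in place of $\mu\ge\lambda$ is not refuted.
- ($\gamma$) Our $T$ is not categorical over $P$, so it has no bearing on Gaifman's original conjecture [Ga].

Classification over a predicate was developed in [PiSh] and [Sh:234]. Countable stable theories have the Gaifman property. If $P$ is very stably embedded, every model of $T^P$ of cardinality at most $\aleph_1$ has a lift, so the cardinal in 0.2(b) is the least possible. For both facts see [Pi, §1]. That paper also reports a theorem announced by Bays, Kaplan and Simon, that simple theories with $P$ stably embedded have the Gaifman property, and a counterexample of Hrushovski for general theories. By 0.2, simplicity cannot be replaced there by NIP. We have not seen Hrushovski's example and do not know whether it is NIP.

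Parts of our argument resemble the non-structure method of [Sh:576, §1, §3]. There a model is analysed through two nested filtrations, so that an obstruction to amalgamating small models becomes visible two cardinals higher. Many models are then obtained as the branches of a tree of conflicting choices. The first device has an analogue in §1 and §3, and the second in §4. Over a predicate there is an extra cost, since the data attached to all the nodes must lie in a single $P$-part. This accounts for $2^{<\lambda}$ in 0.2(c), and 0.3 shows that it cannot be lowered to $\lambda$. The weak diamond does not help: at the cardinals of 0.3 we have $2^\theta=2^{<\lambda}<2^\lambda$ for some $\theta<\lambda$, so it holds there ([DvSh]; see [Sh:576, §1]).

We borrow several ideas. Coding cocycles by torsors over $P$ goes back to [HaSh]. Claim 1.2 is a form of B. Mitchell's argument on the cohomological dimension of $\omega_n$ [BMi]. The cardinal arithmetic in §5 is that of W. Mitchell's model in which trees have few branches [WMi], a result also used in [Zh]. Two-dimensional $\Delta$-systems of conditions are applied to cocycles as in [BeLH] and [BHLH].

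All vector spaces are over $\mathbb F_2$.

## §1 Fillings which cannot be coherent

**1.1 Notation.** For a nonempty set $Y$, let $S_n(Y)$ be the vector space with basis $[Y]^{n+1}$. The *vertices* of an element are the points occurring in it. Put $\partial s=\sum_{x\in s}(s\setminus\{x\})$, and let $\varepsilon:S_0(Y)\to\mathbb F_2$ be the sum of the coefficients. A *cycle* is an element of $\ker\partial$. The sequence
$$S_2(Y)\to S_1(Y)\to S_0(Y)\to\mathbb F_2$$
is exact, as one sees by taking cones over a point of $Y$.

A function $r:Y\to Y'$ induces linear maps $r_*$ commuting with $\partial$. Here $r_*(s)=r[s]$ if $r$ is one-to-one on $s$, and $r_*(s)=0$ otherwise.

For a function $f$ from $[Y]^{n+1}$ to a vector space, and $s\in[Y]^{n+2}$, let $\delta f(s)=\sum_{x\in s}f(s\setminus\{x\})$. Then $\delta\delta f=0$.

**1.2 Claim.** Assume that $n=1$ and $\lambda$ is regular uncountable, or that $n=2$ and $\lambda=\aleph_2$. Then there is no $f:[\lambda]^{n+1}\to S_n(\lambda)$ such that:

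- (a) all vertices of $f(s)$ are $\ge\min s$;
- (b) $\partial f(s)=\partial s$;
- (c) $\delta f=0$.

*Proof.* Suppose that $f$ is given. We first find $s=\{\alpha_0<\dots<\alpha_{n+1}\}$ such that, with $\alpha_{n+2}=\lambda$,

$(*)$ for $1\le j\le n+1$, the element $f(s\setminus\{\alpha_j\})$ has no vertex in $[\alpha_j,\alpha_{j+1})$.

Call $\gamma$ *closed* if $f(t)\in S_n(\gamma)$ for all $t\in[\gamma]^{n+1}$. Club many $\gamma<\lambda$ are closed.

*Case $n=1$.* Let $\alpha_2$ be a closed limit ordinal and let $\alpha_0<\alpha_2$. Choose $\alpha_1\in(\alpha_0,\alpha_2)$ above those vertices of $f(\{\alpha_0,\alpha_2\})$ which are below $\alpha_2$.

*Case $n=2$.* Let $\alpha_3$ be closed and of cofinality $\aleph_1$. Choose a nonempty countable $Z\subseteq\alpha_3$ with no last element such that, for $\alpha<\beta$ in $Z$, every vertex of $f(\{\alpha,\beta,\alpha_3\})$ below $\alpha_3$ is in $Z$. Let $\alpha_2=\sup Z<\alpha_3$ and let $\alpha_0\in Z$. Choose $\alpha_1\in Z$ above $\alpha_0$ and above those vertices of $f(\{\alpha_0,\alpha_2,\alpha_3\})$ which are below $\alpha_2$.

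In both cases $(*)$ holds. Let $\Delta=\{0,\dots,n+1\}$. Define $r:\lambda\to\Delta$ to be $0$ below $\alpha_1$, and $j$ on $[\alpha_j,\alpha_{j+1})$ for $j\ge1$.

For each $j\in\Delta$, the element $r_*f(s\setminus\{\alpha_j\})$ does not have $j$ as a vertex. For $j\ge1$ this is $(*)$, and for $j=0$ it is (a). So this element is either $0$ or the simplex $\Delta\setminus\{j\}$. By (b) its boundary is $\partial(\Delta\setminus\{j\})\ne0$, so it is the simplex. Hence
$$r_*\delta f(s)=\sum_{j\in\Delta}(\Delta\setminus\{j\})\ne0,$$
contrary to (c). $\square_{1.2}$

## §2 The theory

**2.1 Definition.** Let $I$ be a dense linear order without endpoints.

1) A *valued space* over $I$ is a vector space $E$ with a map $v:E\to I\cup\{\infty\}$ such that $v(x)=\infty$ iff $x=0$, and $v(x+y)\ge\min(v(x),v(y))$. Put $E_a=\{x:v(x)\ge a\}$ and $E_{>a}=\{x:v(x)>a\}$. We call $E$ *rich* if every $E_a/E_{>a}$ is infinite. A direct sum is valued by the minimum of the values of the components.

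2) A *base* is a tuple $(I,K,D,\varepsilon)$, where $K,D$ are rich valued spaces over $I$, and $\varepsilon:D\to\mathbb F_2$ is linear and nonzero on every $D_a$. We write $B=\ker\varepsilon$.

3) Given a base and $E\in\{B,D\}$, an *extension of $E$* consists of exact sequences of vector spaces
$$0\to K/K_a\to C_a\to E_a\to0\qquad(a\in I)$$
and linear maps $C_b\to C_a$ for $a\le b$, written $x\mapsto x|a$. These maps must form an inverse system, and must commute with the projections $K/K_b\to K/K_a$ and the inclusions $E_b\subseteq E_a$. We identify $K/K_a$ with its image in $C_a$. An element of $C_a$ *lies over* its image in $E_a$.

**2.2 Definition.** Let $T_0$ be the theory of a base with an extension of $B$. Let $T$ be the theory of a base with an extension of $D$. In $T$, the predicate $P$ holds of the whole base and of those elements of the extension which lie over $B$.

These are first order theories in finite relational vocabularies. The universe is the disjoint union of $I$, $K$, $D$ and $\bigsqcup_aC_a$, and the operations are given by their graphs, uniformly in $a$. The $P$-part of a model of $T$ is a model of $T_0$. We write $C_a$ for the spaces in a model of $T_0$, and $C_a^+$ for those in a lift. Since $C_a$ has index two in $C_a^+$, we have $|M|=|P^M|$.

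**2.3 Claim.** $T$ and $T_0$ are complete and $\aleph_0$-categorical, and $T$ is NIP.

*Proof.* We use the following observation. Let $F$ be a finite subspace of a valued space, and let $x\notin F$ have the largest value in its coset $x+F$. Then

$(*)$ $v(x+z)=\min(v(x),v(z))$ for all $z\in F$.

*Bases.* The isomorphisms between finite substructures of two bases, closed under addition and $v$, form a back-and-forth system. Points of $I$ can be added by density. To add a vector $x$ to a finite subspace $F\subseteq D$, we may assume $(*)$, and that $v(x)$ already has an image $a'$. Let $F'\subseteq D'$ be the image of $F$. By richness choose $x'\in D'_{a'}$ outside $(F'\cap D'_{a'})+D'_{>a'}$. Adding an element of $D'_{>a'}$ if necessary, we get $\varepsilon(x')=\varepsilon(x)$. Then $x'$ satisfies $(*)$ over $F'$, so we can send $x$ to $x'$. Vectors of $K$ are treated in the same way.

Thus the theory of bases is $\aleph_0$-categorical and eliminates quantifiers in the vocabulary $+,0,v,<,\infty,\varepsilon$. Bases exist; see 3.1.

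*Extensions.* Let the base be countable and let $(C_a)_{a\in I}$ be an extension of $E$. Applying $(*)$ repeatedly, we get a basis of $E$ such that the value of a sum of distinct basis vectors is the least of their values. So $E_a$ is spanned by the basis vectors of value $\ge a$.

For each basis vector $e$ choose $\hat e\in C_{v(e)}$ over $e$. The assignments $e\mapsto\hat e|a$ define linear sections $E_a\to C_a$ which commute with restriction. Hence the extension is isomorphic to the *split* extension $E_a\oplus K/K_a$. So both theories are $\aleph_0$-categorical. They have no finite models, so they are complete.

*NIP.* The split extension is interpretable in the base, so it is enough to check the atomic formulas of bases. One which involves $\varepsilon$ has the form $\varepsilon(t(\bar x))+\varepsilon(t'(\bar y))=1$, and is stable. The others belong to the reduct without $\varepsilon$. The theory of two rich valued spaces over $I$ is complete, by the same back-and-forth. It has a model interpretable in an algebraically closed nontrivially valued field of characteristic $2$: take the value group for $I$ and the additive group for $K$ and $D$. Such fields are NIP [Si, Appendix A]. $\square_{2.3}$

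**2.4 Definition.** Let $N\models T_0$ and let $J\subseteq I$ be cofinal. Fix $y_a\in D_a\setminus B$ for $a\in J$.

1) A *cocycle on $J$* is a family of elements $c(a,b)\in C_a$, for $a<b$ in $J$, such that $c(a,b)$ lies over $y_a+y_b$ and
$$c(a,d)=c(a,b)+c(b,d)|a\qquad(a<b<d\text{ in }J).$$

2) A lift $M$ of $N$ *realizes* $c$ if there are $x_a\in C_a^+$ over $y_a$, for $a\in J$, with $c(a,b)=x_a+x_b|a$.

When $J$ is replaced by a cofinal subset we keep the same $y_a$.

**2.5 Claim.** In the situation of 2.4:

1) Every lift realizes some cocycle on $J$.

2) Every cocycle on $J$ is realized by a lift, and this lift is unique up to isomorphism over $N$.

3) Two cocycles $c,c'$ on $J$ give lifts isomorphic over $N$ iff there are $u_a\in K/K_a$, for $a\in J$, with $c(a,b)+c'(a,b)=u_a+u_b|a$.

4) If $N$ is countable, then any two lifts are isomorphic over $N$.

*Proof.* 1) Choose any $x_a$ over $y_a$.

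2) For $a\in I$ and $b\in J$ with $b\ge a$, form the space $C_a\oplus\mathbb F_2x_b$, where $x_b$ is a new symbol. For $a\le b<d$, identify the spaces belonging to $b$ and $d$ by $x_d=x_b+c(b,d)|a$. The cocycle equation makes these identifications coherent. Call the resulting space $C_a^+$.

Map $C_a^+$ onto $D_a=B_a\oplus\mathbb F_2y_b$ by sending $x_b$ to $y_b$, and let the restriction maps send $x_b$ to $x_b$. This gives a lift realizing $c$. If another lift realizes $c$ by elements $x'_b$, then the maps $x_b\mapsto x'_b|a$ give an isomorphism over $N$.

3) The elements of $C_a^+$ over $y_a$ form a coset of $K/K_a$. So the cocycles realized in a given lift differ from one another exactly as stated. Now use (2).

4) Take $J=\{a_n:n<\omega\}$ increasing, and let $c,c'$ be cocycles on $J$. The map $K/K_{a_{n+1}}\to K/K_{a_n}$ is onto, so we can choose the $u_{a_n}$ inductively to satisfy the equation in (3) for consecutive pairs. The cocycle equations then give it for all pairs. $\square_{2.5}$

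**2.6 Claim.** $P$ is very stably embedded.

*Proof.* Let $M$ be the countable model of $T$, which is saturated, and let $N=P^M$. By 2.5(4) every automorphism of $N$ extends to $M$. So a relation on $N$ which is $\emptyset$-definable in $M$ is invariant under $\operatorname{Aut}(N)$. By the Ryll-Nardzewski theorem it is $\emptyset$-definable in $N$.

Now let $\bar m$ be a finite tuple from $M$. Choose $a\in I$ above every $b$ for which $\bar m$ meets $C_b^+$. Choose $x\in C_a^+\setminus C_a$, lying over $y$, say. Each member of $\bar m$ outside $N$ is the sum of a restriction of $x$ and an element of $N$. So $\bar m$ is definable from $x$ and a finite tuple $\bar p$ from $N$ which includes $a$ and $y$.

Let $\sigma\in\operatorname{Aut}(N/\bar p)$, and extend it to $\tilde\sigma\in\operatorname{Aut}(M)$. Then $\tilde\sigma(x)=x+(k+K_a)$ for some $k\in K$. Consider the map which fixes $N$ and, for every $b$, adds $k+K_b$ to each element of $C_b^+\setminus C_b$. It is an automorphism of $M$. Composing $\tilde\sigma$ with it, we get an extension of $\sigma$ which fixes $x$, and hence $\bar m$.

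So every relation on $N$ definable from $\bar m$ is invariant under $\operatorname{Aut}(N/\bar p)$, and therefore is definable in $N$ from $\bar p$. $\square_{2.6}$

**2.7 Conclusion.** Replace $T$ by its Morleyization. By 2.6, $T^P$ is then a definitional expansion of $T_0$, so lifts and isomorphisms between them are unchanged. Clause (a) of 0.2 holds.

## §3 Non-existence in $\aleph_2$

**3.1 Notation.** Let $\lambda$ be regular uncountable and let $\mu\ge\lambda$. Let $I=\lambda\times\mathbb Q$, ordered lexicographically, and identify $\alpha<\lambda$ with $(\alpha,0)$. For $a\in I$, let $S_n(a)$ be the subspace of $S_n(\lambda)$ of elements all of whose vertices are $\ge a$.

Let $U$ be the space with basis $I\times\mu$. The value of a nonzero vector is the least first coordinate occurring in it. Then $U$ is rich, and so is its direct sum with any valued space over $I$.

Let $D=S_0(\lambda)\oplus U$, where $S_0(\lambda)$ is valued by the least vertex. Extend $\varepsilon$ from $S_0(\lambda)$ to $D$ by zero on $U$. Then $(I,K,D,\varepsilon)$ is a base for any rich $K$. In 2.4 we use $y_\alpha=\{\alpha\}$.

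**3.2 Claim.** Some $N\models T_0$ of cardinality $\aleph_2$ has no lift.

*Proof.* Use 3.1 with $\lambda=\mu=\aleph_2$. Value $S_2(\lambda)$ as follows. The value of a nonzero cycle is its least vertex. The value of an element which is not a cycle is $(0,-1)$, a point of $I$ below all the ordinals. Let $K=S_2(\lambda)\oplus U$.

Every cycle in $S_2(a)$ belongs to $K_a$. For an ordinal $\alpha$, the $S_2(\lambda)$-component of $K_\alpha$ consists exactly of the cycles in $S_2(\alpha)$. Define
$$C_a=\frac{S_1(a)\oplus K/K_a}{\{(\partial z,\ z+K_a):z\in S_2(a)\}}\ \oplus\ U_a,$$
with the restriction maps induced by the inclusions and projections. Map $C_a$ to $B_a$ by sending the class of $(w,k)$ to $\partial w$, and by the identity on $U_a$.

By 1.1 this map is onto, and its kernel is the image of $K/K_a$. Also $K/K_a$ embeds in $C_a$, because $z\in S_2(a)$ and $\partial z=0$ imply $z\in K_a$. So we have a model $N$ of $T_0$ of cardinality $\aleph_2$.

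Suppose that $N$ has a lift. By 2.5(1) there is a cocycle $c$ on $J=\lambda$. Since $c(\alpha,\beta)$ lies over $\partial\{\alpha,\beta\}$, it is the class of $(\{\alpha,\beta\},\,k_{\alpha\beta}+K_\alpha)$ for some $k_{\alpha\beta}\in K$. Let $g(\{\alpha,\beta\})$ be the $S_2(\lambda)$-component of $k_{\alpha\beta}$, and let $f=\delta g$.

For $s=\{\alpha<\beta<\gamma\}$, the cocycle equation gives $z\in S_2(\alpha)$ such that $\partial z=\partial s$ and $f(s)+z$ is a cycle in $S_2(\alpha)$. Hence $f(s)\in S_2(\alpha)$ and $\partial f(s)=\partial s$. Finally $\delta f=\delta\delta g=0$. This contradicts 1.2. $\square_{3.2}$

## §4 Non-structure

**4.1 Claim.** If $\lambda$ is regular uncountable and $\mu\ge2^{<\lambda}$, then $I_T(N)\ge2^\lambda$ for some $N\models T_0$ of cardinality $\mu$.

*Proof.* Use 3.1. Let $Z$ be the space of those cycles in $S_1({}^{<\lambda}2)$ all of whose edges join comparable nodes. The value of a nonzero member of $Z$ is the least length of one of its vertices. Let $K=Z\oplus U$, and let $N$ be given by the split extension $C_a=B_a\oplus K/K_a$. Then $|N|=\mu$.

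For $\eta\in{}^\lambda2$ and $0<\alpha<\beta<\lambda$ put
$$g_\eta(\alpha,\beta)=\partial\{\langle\rangle,\eta{\restriction}\alpha,\eta{\restriction}\beta\},\qquad c_\eta(\alpha,\beta)=\bigl(y_\alpha+y_\beta,\ g_\eta(\alpha,\beta)+K_\alpha\bigr).$$
For $0<\alpha<\beta<\gamma$ we have
$$g_\eta(\alpha,\beta)+g_\eta(\beta,\gamma)+g_\eta(\alpha,\gamma)=\partial\{\eta{\restriction}\alpha,\eta{\restriction}\beta,\eta{\restriction}\gamma\}\in K_\alpha .$$
So $c_\eta$ is a cocycle on $\lambda\setminus\{0\}$. Let $M_\eta$ be the lift realizing it.

Suppose that $\eta\ne\nu$ and that $M_\eta,M_\nu$ are isomorphic over $N$. Apply 2.5(3), choose representatives in $K$, and project to $Z$. We get $u_\alpha\in Z$ such that

$(*)$ $g_\eta(\alpha,\beta)+g_\nu(\alpha,\beta)+u_\alpha+u_\beta\in Z_\alpha$ for $0<\alpha<\beta<\lambda$.

Define $r:{}^{<\lambda}2\to\lambda$ by letting $r(s)$ be the length of the longest common initial segment of $s$ and $\eta$. Then $r_*$ maps $Z_\alpha$ to cycles in $S_1(\alpha)$. To see this, let $s\triangleleft t$ have lengths $\ge\alpha$. Either $s$ extends $\eta{\restriction}\alpha$, and then $r(s),r(t)\ge\alpha$, or $r(s)=r(t)$, and then the edge is sent to $0$.

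Let $\alpha_*$ be the first place at which $\eta$ and $\nu$ differ. For $\alpha_*<\alpha<\beta$ we have $r_*g_\nu(\alpha,\beta)=0$ and $r_*g_\eta(\alpha,\beta)=\partial\{0,\alpha,\beta\}$. Put
$$w_\alpha=\{0,\alpha\}+r_*u_\alpha,\qquad f(\{\alpha,\beta\})=w_\alpha+w_\beta .$$
By $(*)$, the element $f(\{\alpha,\beta\})+\{\alpha,\beta\}$ is a cycle in $S_1(\alpha)$. Clearly $\delta f=0$. So $f$ satisfies (a)–(c) of 1.2 on the interval $(\alpha_*,\lambda)$, which has order type $\lambda$. This is a contradiction. $\square_{4.1}$

Theorem 0.2 follows from 2.7, 3.2 and 4.1.

## §5 Few models

**5.1 Hypothesis** (for 5.2 and 5.3). The ground model $V$ satisfies GCH, $\theta$ is regular uncountable, and $\lambda>\theta$ is weakly compact. Let $\kappa=\lambda^{+\lambda}$, so $\operatorname{cf}\kappa=\lambda$. Let $\mathbb R$ be a forcing notion of cardinality $<\theta$.

For $X\subseteq\kappa$, let $\mathbb A_X$ be the set of partial functions from $X$ to $2$ of cardinality $<\theta$, computed in $V$ and ordered by extension. Put $\mathbb P_X=\mathbb R\times\mathbb A_X$ and $\mathbb P=\mathbb P_\kappa$. If $G\subseteq\mathbb P$ is generic, let $G_X=G\cap\mathbb P_X$. We identify $q\in\mathbb A_\kappa$ with the condition whose $\mathbb R$-coordinate is trivial.

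The forcing $\mathbb P$ has cardinality $\kappa$ and satisfies the $\theta^+$-chain condition. Counting names gives, in $V[G]$,
$$2^\rho=\kappa\quad\text{for }\theta\le\rho<\lambda .$$
By König's theorem $2^\lambda\ge\kappa^\lambda>\kappa$.

**5.2 Claim.** Let $X\in V$ be a subset of $\kappa$, and let $W=V[G_X]$. Suppose that $W$ contains a model $N\models T_0$ with universe $\lambda$, an increasing cofinal sequence $\langle a_\alpha:\alpha<\lambda\rangle$ in its order, and a choice of the $y_{a_\alpha}$. Let $c\in V[G]$ be a cocycle on $J=\{a_\alpha:\alpha<\lambda\}$.

Then there is in $W$ a cocycle $c^*$ on a cofinal set $J^*\subseteq J$ which agrees with $c$ on a cofinal subset of $J^*$.

*Proof.* Fix $\mathbb P_X$-names for the data in $W$ and a $\mathbb P$-name $\dot c$ for $c$. Let $p$ force the assumptions. It is enough to find an extension of $p$ which forces the conclusion.

*Stage A: homogeneous conditions.* Work in $V$. For $\alpha<\beta<\lambda$ choose $(r_{\alpha\beta},q_{\alpha\beta})$ extending $p$, and $e_{\alpha\beta}<\lambda$, such that
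$$(r_{\alpha\beta},q_{\alpha\beta})\Vdash\dot c(\dot a_\alpha,\dot a_\beta)=e_{\alpha\beta}.$$
Let $t_\xi(\alpha,\beta)$ be the $\xi$-th element of $\operatorname{dom}q_{\alpha\beta}$. Colour each $\alpha_0<\dots<\alpha_3$ by the following data:

- for each $i<j$, the condition $r_{\alpha_i\alpha_j}$, the order type of $\operatorname{dom}q_{\alpha_i\alpha_j}$, and the function $\xi\mapsto q_{\alpha_i\alpha_j}(t_\xi(\alpha_i,\alpha_j))$;
- the set of tuples $(\xi,i,j,\zeta,k,l)$ with $t_\xi(\alpha_i,\alpha_j)=t_\zeta(\alpha_k,\alpha_l)$.

There are fewer than $\lambda$ colours, so by weak compactness there is an unbounded homogeneous $H\subseteq\lambda$. On $H$ the condition $r_{\alpha\beta}$ has a constant value $r$, and $q_{\alpha\beta}(t_\xi(\alpha,\beta))$ depends only on $\xi$. Whether $t_\xi(\alpha,\beta)=t_\zeta(\alpha',\beta')$ depends only on $\xi,\zeta$ and the order pattern of $\alpha,\beta,\alpha',\beta'$.

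Choose an unbounded $H'\subseteq H$ containing no two consecutive members of $H$. Then:

$(*)_1$ Suppose that $t_\xi(\alpha,\beta)=t_\zeta(\alpha',\beta')$, with all arguments in $H'$. If $\alpha\notin\{\alpha',\beta'\}$, then on $H$ the function $t_\xi$ does not depend on its first argument. If $\beta\notin\{\alpha',\beta'\}$, it does not depend on its second argument.

[In the first case, replacing $\alpha$ by its successor $\tilde\alpha$ in $H$ preserves the order pattern. So $t_\xi(\alpha,\beta)=t_\xi(\tilde\alpha,\beta)$, and homogeneity gives the assertion. The second case is the same.]

$(*)_2$ If $\alpha,\alpha',\beta,\beta'\in H'$ and $\max(\alpha,\alpha')<\min(\beta,\beta')$, then $q_{\alpha\beta}$ and $q_{\alpha'\beta'}$ are compatible.

[Suppose that $t_\xi(\alpha,\beta)=t_\zeta(\alpha',\beta')$. By $(*)_1$, $t_\xi$ does not depend on any argument in which the two pairs differ. So $t_\xi(\alpha',\beta')=t_\zeta(\alpha',\beta')$, and $\xi=\zeta$. Hence the two conditions take the same value at this point.]

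Let $q_\alpha$ be the restriction of $q_{\alpha\beta}$ to those $t_\xi(\alpha,\beta)$ for which $t_\xi$ does not depend on its second argument. Let $q_*$ be the restriction to those for which $t_\xi$ is constant. By $(*)_1$ and $(*)_2$:

$(*)_3$ The conditions $q_\alpha\setminus q_*$, for $\alpha\in H'$, have pairwise disjoint domains. For each finite $u\subseteq H'$, so do the conditions $\bigcup_{\alpha\in u}(q_{\alpha\beta}\setminus q_\alpha)$, for $\beta\in H'$ above $u$.

The $\mathbb A_\kappa$-coordinate of $p$ is contained in every $q_{\alpha\beta}$, so by $(*)_1$ it is contained in $q_*$. Thus $(r,q_*)$ extends $p$. We show that it forces the conclusion, so assume from now on that $(r,q_*)\in G$.

*Stage B: the cofinal sets.* If a $\lambda$-sequence of conditions in $\mathbb A_\kappa$ lies in $V$ and has pairwise disjoint domains, then by density unboundedly many of its terms belong to $G$. So by $(*)_3$ the set
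$$A=\{\alpha\in H':q_\alpha\in G\}$$
is unbounded. It is contained in
$$A^*=\{\alpha\in H':q_\alpha{\restriction}X\in G_X\},$$
which belongs to $W$.

Call $\beta\in H'$ *good* for a finite $u\subseteq A^*$ if $\beta$ is above $u$ and $q_{\alpha\beta}{\restriction}X\in G_X$ for all $\alpha\in u$. This relation belongs to $W$. By $(*)_3$ again:

$(*)_4$ Every finite $u\subseteq A^*$ has a good $\beta$. If $u\subseteq A$, we can moreover have $q_{\alpha\beta}\in G$ for all $\alpha\in u$.

*Stage C: the cocycle.* For $\alpha<\alpha'$ in $A^*$, take $\beta$ good for $\{\alpha,\alpha'\}$ and put, computing in $N$,
$$c^*(a_\alpha,a_{\alpha'})=e_{\alpha\beta}+e_{\alpha'\beta}|a_\alpha .$$
We check that this is well defined and is a cocycle.

Let $u\subseteq A^*$ be finite, and let $\beta,\beta'$ be good for $u$. By $(*)_2$, $q=\bigcup_{\alpha\in u}(q_{\alpha\beta}\cup q_{\alpha\beta'})$ is a condition, and $(r,q{\restriction}X)\in G_X$. So over $W$ the condition $q{\restriction}(\kappa\setminus X)$ of $\mathbb A_{\kappa\setminus X}$ forces that $\dot c$ is a cocycle of $N$ with
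$$\dot c(a_\alpha,a_\beta)=e_{\alpha\beta},\qquad\dot c(a_\alpha,a_{\beta'})=e_{\alpha\beta'}\qquad(\alpha\in u).$$
Hence, for $\alpha<\alpha'$ in $u$, it forces
$$e_{\alpha\beta}+e_{\alpha'\beta}|a_\alpha=\dot c(a_\alpha,a_{\alpha'})=e_{\alpha\beta'}+e_{\alpha'\beta'}|a_\alpha .$$
Statements about finitely many elements of $N$ are absolute. So the expression for $c^*$ is meaningful, does not depend on $\beta$, and satisfies the requirements of 2.4(1) on $u$. As $u$ was arbitrary, $c^*\in W$ is a cocycle on $J^*=\{a_\alpha:\alpha\in A^*\}$.

Finally, for $\alpha<\alpha'$ in $A$, use $(*)_4$ to choose $\beta$ with $q_{\alpha\beta},q_{\alpha'\beta}\in G$. The cocycle equation for $c$ then gives $c(a_\alpha,a_{\alpha'})=c^*(a_\alpha,a_{\alpha'})$. $\square_{5.2}$

**5.3 Conclusion.** In $V[G]$, every $N\models T_0$ of cardinality $\lambda$ satisfies $I_T(N)\le\kappa$.

*Proof.* We may assume that $N$ has universe $\lambda$. Let $\rho$ be the cofinality of its order. Fix a cofinal $J$ of order type $\rho$, and elements $y_a$ for $a\in J$.

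If $\rho<\lambda$, there are at most $\lambda^\rho\le(2^\theta)^\rho=\kappa$ cocycles on $J$, and 2.5 applies.

Suppose that $\rho=\lambda$. By the chain condition, $N$, $J$ and $\langle y_a:a\in J\rangle$ belong to $W=V[G_X]$ for some $X\in V$ of cardinality $\lambda$. Let $M\in V[G]$ be a lift, realizing a cocycle $c$ on $J$, and take $c^*\in W$ from 5.2. Then $M$ and the lift realizing $c^*$ realize a common cocycle on a cofinal set. By 2.5(2) they are isomorphic over $N$.

So $c^*$ determines the isomorphism type of $M$ over $N$. As $|\mathbb P_X|=\lambda$, there are at most $(2^\lambda)^W=\lambda^+<\kappa$ possibilities for $c^*$. $\square_{5.3}$

**5.4 Proof of Theorem 0.3.** By induction on the ordinal $i$, define:

- $\sigma_i=\aleph_0+\sup_{j<i}\kappa_j$ and $\theta_i=\sigma_i^{+++}$;
- $\lambda_i$, the least weakly compact cardinal above $\theta_i$;
- $\kappa_i=\lambda_i^{+\lambda_i}$.

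Force with the Easton product which adds $\kappa_i$ Cohen subsets of $\theta_i$ for each $i$. We use two standard facts [Je, Theorem 15.18 and Lemma 15.19]. Over a model of GCH this product preserves ZFC and all cofinalities. In the product of a $\rho^+$-c.c. forcing and a $\le\rho$-closed forcing, every new $\rho$-sequence of ordinals is added by the first factor.

Fix $i$ and omit the subscript. The product $\mathbb R$ of the earlier factors has cardinality at most $\sigma^+<\theta$. So the product up to and including the $i$-th factor is a forcing $\mathbb P$ as in 5.1. The remaining factors add no $\kappa$-sequences of ordinals to its extension. Hence in the final model $\lambda$ is regular and $2^\theta=2^{<\lambda}=\kappa<2^\lambda$.

Models of cardinality $\lambda$, their lifts, and isomorphisms between lifts are all coded by subsets of $\lambda$. So 5.3 remains true in the final model.

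It remains to see that the bound is attained. Every subset of $\sigma^{++}$ is added by $\mathbb R$, so $2^{<\theta}=\theta<\lambda$. Apply 4.1 with $(\theta,\lambda)$ in place of $(\lambda,\mu)$. It gives $N$ of cardinality $\lambda$ with $I_T(N)\ge2^\theta=\kappa$. $\square_{0.3}$

**5.5 Proof of Conclusion 0.4.** By 0.2(a),(b), the theory $T$ satisfies the assumptions of 0.1 in every model of ZFC, and each of its models has the same cardinality as its $P$-part. In the extension of 0.3, the conclusion of 0.1 therefore fails with $\mu=\lambda$ for arbitrarily large regular $\lambda$. Under GCH we have $2^{<\lambda}=\lambda$, so by 0.2(c) the conclusion holds for every regular uncountable $\lambda$ and every $\mu\ge\lambda$. $\square_{0.4}$

## References

[BeLH] J. Bergfalk and C. Lambie-Hanson, Simultaneously vanishing higher derived limits, *Forum Math. Pi* 9 (2021).

[BHLH] J. Bergfalk, M. Hrušák and C. Lambie-Hanson, Simultaneously vanishing higher derived limits without large cardinals, *J. Math. Log.* 23 (2023).

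[BMi] B. Mitchell, The cohomological dimension of a directed set, *Canad. J. Math.* 25 (1973).

[DvSh] K. Devlin and S. Shelah, A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$, *Israel J. Math.* 29 (1978).

[Ga] H. Gaifman, Operations on relational structures, functors and classes I, *Proc. Sympos. Pure Math.* 25 (1974).

[HaSh] B. Hart and S. Shelah, Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$, *Israel J. Math.* 70 (1990).

[Je] T. Jech, *Set Theory*, third edition, Springer, 2003.

[Pi] A. Pillay, Remarks on relative categoricity, arXiv:2602.05866.

[PiSh] A. Pillay and S. Shelah, Classification theory over a predicate I, *Notre Dame J. Formal Logic* 26 (1985).

[Sh:234] S. Shelah, Classification over a predicate II, in *Around Classification Theory of Models*, Lecture Notes in Math. 1182, Springer, 1986.

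[Sh:576] S. Shelah, Categoricity of an abstract elementary class in two successive cardinals, arXiv:math/9805146.

[ShUs] S. Shelah and A. Usvyatsov, Stable amalgamation over a predicate and the Gaifman property, arXiv:2507.12631.

[Si] P. Simon, *A Guide to NIP Theories*, Cambridge University Press, 2015.

[WMi] W. Mitchell, Aronszajn trees and the independence of the transfer property, *Ann. Math. Logic* 5 (1972).

[Zh] Y. Zhang, Counterexamples to the Generalized Gaifman Conjecture, arXiv:2608.16099.
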